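# Lower order terms vs derivative loss for wave equations with time-dependent propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider strictly hyperbolic wave operators with measurable coefficients that depend only on time. We determine which space-dependent lower order terms are guaranteed to preserve well-posedness.

A finite derivative loss is preserved by every lower order term that is analytic in space. Well-posedness in Gevrey classes of order less than $s$ implies well-posedness, for all Gevrey lower order terms, in the classes of order less than $\sqrt s$. Neither result assumes any regularity of the propagation speed.

Both thresholds are exact. For *every* real smooth periodic potential $V(x)$ that is not analytic, there is a speed with finite derivative loss such that, once $V$ is added, generic smooth data admit no solution. Smooth potentials can also destroy uniqueness, both in $C^\infty$ and in all Gevrey classes above $\sqrt s$.

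**Mathematics Subject Classification 2020:** 35L15 (35L10, 35A02, 35B65).

**Key words:** wave equation, derivative loss, lower order terms, Gevrey classes, non-uniqueness, parametric resonance.

## 1 Introduction

Let $X$ be either $\mathbb R^d$ or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. In $[0,T_0]\times X$ we study the Cauchy problem
$$Pu+Bu=f,\qquad u(0)=u_0,\quad u_t(0)=u_1,\tag{1.1}$$
where
$$P=\partial_t^2-\sum_{i,j=1}^d a_{ij}(t)\partial_i\partial_j,\qquad B=b_0(t,x)\partial_t+\sum_{i=1}^d b_i(t,x)\partial_i+V(t,x).$$
The coefficients $a_{ij}$ are real and measurable, and the symbol $a(t,\xi)=\sum a_{ij}(t)\xi_i\xi_j$ satisfies the strict hyperbolicity condition
$$\mu_1|\xi|^2\le a(t,\xi)\le\mu_2|\xi|^2\qquad(\mu_1>0).\tag{1.2}$$
The model is $P=\partial_t^2-c(t)\Delta$, in which case $c$ is called the propagation speed.

*Growth of components vs well-posedness*

When $B=0$ and $f=0$, the Fourier components of $u$ solve
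$$v''(t)+a(t,\xi)v(t)=0.\tag{1.3}$$

**Definition 1.1 (Growth rates).** A nondecreasing function $\phi$ is a *growth rate* of $P$ if, for every $\xi\in\mathbb R^d\setminus\{0\}$ and every solution of (1.3), the vector $W=(|\xi|v,v')$ satisfies
$$|W(t)|\le e^{\phi(|\xi|)}|W(t')|\qquad\forall t,t'\in[0,T_0].$$

- $P$ has a *finite derivative loss* if $K\log(e+\lambda)$ is a growth rate for some $K$.
- $P$ is of *Gevrey type* $s>1$ if $K(1+\lambda)^{1/s}$ is a growth rate for some $K$.

Since the Wronskian is constant, it is enough to check these properties with $t'=0$. The first one amounts to well-posedness in $\mathbb R^d$ with loss of a fixed number of Sobolev derivatives. The second one gives well-posedness in Gevrey classes of order less than $s$, and conversely such well-posedness gives Gevrey type $s'$ for every $s'<s$.

Colombini, De Giorgi and Spagnolo [5] showed that log-Lipschitz coefficients have a finite derivative loss, and that $\alpha$-Hölder coefficients are of Gevrey type $1/(1-\alpha)$. Many further sufficient conditions are known. Some involve second differences [18], and others allow a singularity at the initial time [6, 7, 11]. For singular speeds, Ghisi and Gobbino found the following balance between first and second derivatives.

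**Theorem A ([10]).** *Let $T_0<1$, and let $\omega_1,\omega_2$ be positive and nonincreasing on $(0,T_0]$. Consider the strictly hyperbolic speeds $c\in C^2((0,T_0])$ such that*
$$|c'(t)|\le\frac{\omega_1(t)}{t},\qquad |c''(t)|\le\frac{\omega_1(t)^2}{t^2}e^{\omega_2(t)}.$$
*If $\omega_1(1+\omega_2)\le K|\log t|$, all of them have a finite derivative loss. If both $\omega_1$ and $\omega_1\omega_2/|\log t|$ tend to $+\infty$ as $t\to0^+$, the loss is infinite for a residual set of them.*

More recently, the same authors [12] organized much of this theory around one variational principle. They also showed that cancellations produce well-posed problems far beyond its reach. The class of operators in Definition 1.1 is therefore larger than the classical conditions suggest.

*The role of lower order terms*

Equation (1.3) is meant to be the core of problems in which frequencies interact, such as equations with variable coefficients and nonlinear equations. Applications of the latter kind are among the motivations given in [10].

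If there is no derivative loss, lower order terms are absorbed by Duhamel's formula. If there is a loss, this argument fails, because every iteration loses further derivatives. Space-dependent coefficients have therefore been treated one class at a time, under explicit regularity assumptions in time (see for example [2, 3, 4, 9, 15, 16]). In these results smooth enough lower order terms do no harm. In the non-uniqueness examples of Colombini, Jannelli and Spagnolo [8] a potential does appear, but the principal part is already ill posed.

This leaves three basic questions.

- **(Q1)** If $P$ has a finite derivative loss, is (1.1) well posed in $C^\infty$ for every smooth $B$? If not, what regularity of $B$ is needed?
- **(Q2)** If $P$ is well posed in Gevrey classes up to order $s$, up to which order is it well posed for all lower order terms? (For smooth weakly hyperbolic operators, this order is Nishitani's Gevrey strong hyperbolicity index [17].)
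- **(Q3)** Is a finite derivative loss enough for a local theory of semilinear equations?

*Our contribution*

We answer the three questions for general measurable coefficients.

The answer to (Q1) is negative, and the exact threshold is analyticity. Analytic lower order terms always preserve a finite derivative loss (Theorem 2.2). Every non-analytic smooth real potential $V(x)$ on the circle destroys it for some speed (Theorem 2.3).

The answer to (Q2) is that the order $\sqrt s$ is always reached (Theorem 2.2), and in general nothing more (Theorem 2.5). The answer to (Q3) is negative, since even uniqueness can fail (Corollary 2.6).

As far as we know, these are the first examples of well-posed strictly hyperbolic operators that become ill posed when a smooth lower order term is added.

*Overview of the technique*

A resonant oscillation of the speed, of the kind used in [5] and in the activators of [10], amplifies solutions at some rate $\gamma$ during some time $h$. It does so only in a band of frequencies of width about $\gamma$. We place many such oscillations one after the other and tune them to disjoint bands. Each component feels only one of them, so the growth seen by $P$ is $e^{\gamma h}$.

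A potential whose Fourier coefficients decay like $e^{-\psi}$ moves the solution from one band to the next at the cost $e^{-\psi(\gamma)}$. If $\psi(\gamma)\ll\gamma h$, the amplifications multiply.

- When $\gamma h\sim\log\lambda$ and $h\to0$, this is possible exactly when $\psi$ is sublinear, that is, outside the analytic class.
- When $\gamma h\sim\lambda^{1/s}$ and $\psi(\gamma)=\gamma^{1/\sigma}$, the rate $\gamma$ can approach $\lambda^{\sigma/s}$. This exceeds $\lambda^{1/\sigma}$ exactly when $\sigma^2>s$.

Passing a solution between frequencies by a small potential is an idea taken from [8]. Here the gain comes from many short passages, none of which is dangerous alone. For a prescribed potential, cancellations between the passages are excluded by computing a trace.

The positive result says that nothing worse can happen. Since no regularity of the coefficients is available, we build an energy from a solution of (1.3) at a *complex* frequency. The underlying identity is classical in Weyl–Titchmarsh theory (see [14], and [1] for related uses). This energy may be very degenerate at some times, but its degeneracy has bounded mean. That is enough to run a Cauchy–Kovalevskaya argument around each frequency.

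*Structure of the paper*

Section 2 contains the statements. The stability theorem is proved in Section 3, and the counterexamples are built in Section 4.

## 2 Statements

### 2.1 Stability of well-posedness

**Definition 2.1.** Let $\sigma\ge1$. We say that $B$ is *of class $G^\sigma$* if each of its coefficients $b$, possibly complex, is measurable in $t$ and satisfies
$$|\partial_x^\alpha b(t,x)|\le K_0K_1^{|\alpha|}(\alpha!)^\sigma$$
for all $\alpha,t,x$. When $\sigma=1$ we say that $B$ is *analytic*.

We write $G^\sigma_\epsilon$ for the space with norm $\|e^{\epsilon\langle\xi\rangle^{1/\sigma}}\hat u\|_{L^2}$. Problem (1.1) is *well posed in $G^\sigma$* if, whenever $u_0,u_1\in G^\sigma_\epsilon$ and $f\in L^1((0,T_0),G^\sigma_\epsilon)$ for some $\epsilon>0$, it has a unique solution in $\bigcup_{\epsilon'>0}C^1([0,T_0],G^\sigma_{\epsilon'})$.

**Theorem 2.2 (Lower order terms that preserve well-posedness).** *Let $P$ have measurable coefficients satisfying (1.2).*

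1. *Assume that $P$ has a finite derivative loss and that $B$ is analytic. Then there exists $\delta$ with the following property. For every $r\in\mathbb R$ and all $u_0\in H^{r+1}$, $u_1\in H^r$, $f\in L^1((0,T_0),H^r)$, problem (1.1) has a unique solution in $C^0([0,T_0],H^{r+1-\delta})\cap C^1([0,T_0],H^{r-\delta})$, and the solution depends continuously on the data.*

2. *Assume that $P$ is of Gevrey type $s$ and that $B$ is of class $G^\sigma$. Then (1.1) is well posed in $G^{\sigma'}$ whenever $\sigma\le\sigma'<s/\sigma$. In particular, if $\sigma<\sqrt s$, it is well posed in $G^\sigma$ for every $B$ of class $G^\sigma$.*

The number $\delta$ depends on $B$ only through $K_1$.

### 2.2 Loss of existence and uniqueness

Here $X=\mathbb T$ and $P=\partial_t^2-c(t)\partial_x^2$. We call $c$ *admissible* if it is continuous in $[0,T_0]$, smooth in $(0,T_0]$, and $1/2\le c\le2$. As in Theorem A, the only singularity is at the initial time.

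**Theorem 2.3 (Every non-analytic potential can destroy well-posedness).** *Let $V\in C^\infty(\mathbb T)$ be real and not analytic. Then there exists an admissible speed $c$, Hölder continuous of every order less than one, such that:*

- *$P$ has a finite derivative loss;*
- *for a residual set of data $(u_0,u_1)\in C^\infty(\mathbb T)^2$, the problem*
$$u_{tt}-c(t)u_{xx}+V(x)u=0,\qquad u(0)=u_0,\quad u_t(0)=u_1\tag{2.1}$$
*has no solution in $C^1([0,t_1],\mathcal D'(\mathbb T))$ for any $t_1>0$.*

Together with Theorem 2.2, this gives a characterization.

**Corollary 2.4.** *A real potential $V\in C^\infty(\mathbb T)$ is analytic if and only if (2.1) is well posed in $C^\infty$ for every strictly hyperbolic speed with finite derivative loss.*

**Theorem 2.5 (Non-uniqueness, and optimality of $\sqrt s$).**

1. *There exist an admissible speed $c$ with finite derivative loss, a real potential $V\in C^\infty([0,T_0]\times\mathbb T)$ that is flat at $t=0$, and a real nonzero function $u\in C^2([0,T_0],C^\infty(\mathbb T))$, such that*
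$$Pu+Vu=0,\qquad u(0)=u_t(0)=0.$$

2. *For every $s>1$ there exist $c,V,u$ with the same properties, except that $P$ is now of Gevrey type $s$. In addition, for every $\sigma>\sqrt s$, the potential $V$ is of class $G^\sigma$ and $u\in C^2([0,T_0],G^\sigma_1)$.*

**Corollary 2.6 (Semilinear equations).** *There exist an admissible speed with finite derivative loss and $f\in C^0([0,T_0],C^\infty(\mathbb T))$ such that $Pw+w^2=f$ has two different real solutions in $C^2([0,T_0],C^\infty(\mathbb T))$ with zero initial data.*

Indeed, the functions $w_\pm=(V\pm u)/2$ satisfy $(Pw_++w_+^2)-(Pw_-+w_-^2)=Pu+Vu=0$.

**Remark 2.7.** The speed in Theorem 2.5(2) is Hölder continuous of order $1-1/\sqrt s$, so the theory of [5] predicts the order $\sqrt s$. Cancellations raise this order to $s$, and the potential removes the whole improvement.

We do not treat the endpoint $\sigma=\sqrt s$, and we do not characterize the individual speeds that tolerate every smooth $B$.

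## 3 Stability of well-posedness

In this section $\phi$ is a growth rate of $P$ such that, for some $p\in(0,1)$,
$$\phi(\lambda)\ge\log(e+\lambda),\qquad \phi(\theta\lambda)\le2\theta^p\phi(\lambda)\qquad\forall\lambda\ge0,\ \forall\theta\ge1.\tag{3.1}$$
Both rates in Definition 1.1 satisfy (3.1) when $K$ is large. In Subsections 3.1 and 3.2, constants depend only on $d,T_0,\mu_1,\mu_2,p$.

Equation (1.3) can be written as $W'=\mathcal A(t,\xi)W$, where
$$\mathcal A(t,\xi)=\begin{pmatrix}0&|\xi|\\-a(t,\xi)/|\xi|&0\end{pmatrix},\qquad \mathcal A(t,0)=0.$$
This matrix is Lipschitz continuous in $\xi$, with a constant $L$ independent of $t$.

### 3.1 An energy for arbitrary coefficients

**Lemma 3.1.** *Let $1\le\kappa\le\Lambda$, $|\xi|\le\Lambda$ and $h=\phi(\Lambda)/\kappa$. Let $I\subseteq[0,T_0]$ be a closed interval of length at most $h$. Then there exist Hilbert norms $|\cdot|_t$ on $\mathbb C^2$, Lipschitz continuous in $t\in I$, and a function $\rho(t)\ge1$, such that*
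$$\rho^{-1/2}|W|\le|W|_t\le\rho^{1/2}|W|,\qquad \rho\le e^{C\phi(\Lambda)},\qquad\int_I\rho\,dt\le Ch,\tag{3.2}$$
*and every solution of $W'=\mathcal A(t,\xi)W+F$ satisfies*
$$\frac{d}{dt}|W|_t\le C\kappa\rho\,|W|_t+|F|_t.\tag{3.3}$$

*Proof.* If $\xi=0$ we take the Euclidean norm. Otherwise set $\lambda=|\xi|$ and $c(t)=a(t,\xi)/\lambda^2$. For $z\in\mathbb C$, let $Y=(y_1,y_2)$ solve
$$y_1'=zy_2,\qquad y_2'=-zc(t)y_1,$$
with $Y=(i,1)$ at the left endpoint of $I$.

For each $t\in I$, the components of $Y$ are entire functions of $z$ of exponential type at most $Ch$. For real $z$ they are bounded by $\sqrt2e^{\phi(|z|)}$. Indeed, up to the sign of $y_2$, this is the system at the frequency $|z|\xi/|\xi|$.

We use the following classical estimate [13, Section III.E]. If $g$ is entire of exponential type $\theta$, and the integral below is finite, then
$$\log|g(\lambda+i\kappa)|\le\theta\kappa+\frac1\pi\int_{\mathbb R}\frac{\log^+|g(\lambda+\kappa y)|}{1+y^2}\,dy.$$
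By (3.1) we have $\phi(|\lambda+\kappa y|)\le2(1+|y|)^p\phi(\Lambda)$. From now on we fix $z=\lambda+i\kappa$, and we obtain
$$|Y(t)|\le e^{C\phi(\Lambda)}\qquad\forall t\in I.\tag{3.4}$$

The function $\Theta=\operatorname{Im}(y_1\bar y_2)$ starts from $1$ and satisfies
$$\Theta'=\kappa\left(|y_2|^2+c|y_1|^2\right).$$
Hence $\Theta\ge1$. Set $\rho=|Y|^2/\Theta$. Then $\rho\le|Y|^2$ and $\kappa\rho\le C(\log\Theta)'$. Since $\Theta\le|Y|^2$, the last two bounds in (3.2) follow from (3.4).

For $W\in\mathbb R^2$ we define
$$|W|_t^2=\frac{|y_2W_1-y_1W_2|^2}{\Theta}.$$
This quadratic form has determinant $1$ and trace $\rho$, which gives the first bound in (3.2). If $W'=\mathcal AW$, then
$$(y_2W_1-y_1W_2)'=-i\kappa\,(cy_1W_1+y_2W_2).$$
Since $\Theta$ is increasing, it follows that
$$\frac d{dt}|W|_t\le C\kappa\frac{|Y|}{\sqrt\Theta}|W|\le C\kappa\rho|W|_t.$$
A forcing term adds at most $|F|_t$. Finally, $\mathcal A$ is real, so the estimates extend to $\mathbb C^2$ with $|W|_t^2=|\operatorname{Re}W|_t^2+|\operatorname{Im}W|_t^2$. ∎

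### 3.2 The key estimate

For $n\in\mathbb Z^d$, let $\Pi_n$ be the Fourier projection of $L^2(X,\mathbb C^2)$ onto the cube $n+[-\frac12,\frac12)^d$. Let $\psi$ be concave and increasing, with $\psi(0)=0$. For a strongly measurable family of bounded operators $\mathcal B(t)$, we set
$$\beta(k)=\sup_{t,n}\|\Pi_{n+k}\mathcal B(t)\Pi_n\|,\qquad\|\mathcal B\|_\psi=\sum_{k\in\mathbb Z^d}e^{\psi(|k|)}\beta(k).$$
Let $\pi_\Lambda$ be the nearest point projection onto the ball $|\xi|\le\Lambda$. The symbol $\mathcal A_\Lambda(t,\xi)=\mathcal A(t,\pi_\Lambda\xi)$ is bounded and $L$-Lipschitz in $\xi$. We denote by $\mathcal E_\Lambda(t,t')$ the propagator of $\mathcal A_\Lambda(t,D)+\mathcal B(t)$.

**Proposition 3.2.** *There exist constants $C_1,C_2$ such that, if $\Lambda\ge1$ and*
$$\kappa\ge\max\{1,\|\mathcal B\|_\psi\},\qquad\psi(\kappa)\ge C_1\phi(\Lambda),\tag{3.5}$$
*then $\|\mathcal E_\Lambda(t,t')\|\le\exp\big(C_2(\kappa+\phi(\Lambda))\big)$ for all $0\le t'\le t\le T_0$.*

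*Proof.* If $\kappa\ge\Lambda$, the generator has norm at most $C\kappa$ and there is nothing to prove. So let $\kappa<\Lambda$, and write $\phi=\phi(\Lambda)$ and $h=\phi/\kappa$. It is enough to prove the bound $e^{C\phi}$ on every interval $I=[t',t'']$ of length at most $h$, because $[0,T_0]$ is covered by $1+T_0/h$ such intervals.

We split $\mathcal B=\mathcal B^\flat+\mathcal B^\sharp$, where $\mathcal B^\flat=\sum_{|m-n|\le\kappa}\Pi_m\mathcal B\Pi_n$.

*Short-range interactions.* Fix $n$, and let $U$ solve $U'=(\mathcal A_\Lambda+\mathcal B^\flat)U$ with $U(t')=\Pi_nU(t')$. We use the norms of Lemma 3.1 at the single frequency $\pi_\Lambda n$, and set
$$e_m(t)^2=\int_X|\Pi_mU(t,x)|_t^2\,dx.$$
On the cube of index $m$ we have $\|\mathcal A_\Lambda(t,\xi)-\mathcal A_\Lambda(t,n)\|\le L(|m-n|+\sqrt d)$. Hence (3.2) and (3.3) give
$$e_m'\le\rho\Big(C\kappa\,e_m+L|m-n|\,e_m+\sum_{|k|\le\kappa}\beta(k)e_{m-k}\Big).$$
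Define
$$\vartheta(t)=h+L\int_t^{t''}\rho,\qquad Z(t)=\sum_me^{\vartheta(t)|m-n|}e_m(t).$$
Since $\mathcal B^\flat$ has finite range in $m$, the $e_m$ decay faster than any exponential, and we can differentiate the sum.

By (3.2), $h\le\vartheta\le C_0h$ for some constant $C_0$. If $C_1\ge C_0$, concavity and (3.5) give
$$\psi(|k|)\ge\frac{|k|}{\kappa}\psi(\kappa)\ge C_0h|k|\qquad\text{for }|k|\le\kappa.$$
The derivative of $\vartheta$ cancels the term $L|m-n|e_m$, and therefore
$$Z'\le\rho\,(C\kappa+\|\mathcal B\|_\psi)Z\le C\kappa\rho Z.$$
Since $\kappa\int_I\rho\le C\phi$, we deduce that
$$\|\Pi_mU(t)\|\le e^{C\phi}e^{-h|m-n|}\|U(t')\|.$$
Moreover $\sum_ke^{-h|k|}\le C(1+\Lambda)^d\le Ce^{d\phi}$, because $h\ge1/\Lambda$. By Schur's test, the propagator of $\mathcal A_\Lambda+\mathcal B^\flat$ has norm at most $e^{C_3\phi}$ on intervals of length at most $h$. The constant $C_3$ does not depend on $C_1$.

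*Long-range interactions.* We choose $C_1=\max\{C_0,C_3\}$. Then
$$\|\mathcal B^\sharp\|\le e^{-\psi(\kappa)}\|\mathcal B\|_\psi\le\kappa e^{-C_3\phi}.$$
By Duhamel's formula and Gronwall's lemma, $\|\mathcal E_\Lambda(t,t')\|\le e^{C_3\phi}e^{\kappa h}=e^{(C_3+1)\phi}$ for $t\in I$. ∎

### 3.3 Proof of Theorem 2.2

In statement (1) we set $\sigma=1$. The vector $U=(\langle D\rangle u,u_t)$ satisfies
$$U'=\mathcal A(t,D)U+\mathcal B(t)U+(0,f).$$
The entries of $\mathcal B$ are sums of bounded Fourier multipliers, possibly followed by multiplication by a coefficient $b$ of $B$.

Let $\chi\in C_c^\infty$ be equal to $1$ on $[-1,1]^d$. Then $\Pi_{n+k}b\Pi_n=\Pi_{n+k}(\chi(D-k)b)\Pi_n$. For large $|k|$ and every $j$, Bernstein's inequality gives
$$\|\chi(D-k)b\|_\infty\le C^{j+1}|k|^{-j}\max_{|\alpha|=j}\|\partial^\alpha b\|_\infty.$$
Optimizing in $j$, we find $\epsilon_0>0$ such that $\beta(k)\le Ce^{-3\epsilon_0|k|^{1/\sigma}}$. We take $\psi(y)=\epsilon_0y^{1/\sigma}$.

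Let $w(\xi)$ be either $\langle\xi\rangle^r$, or $e^{\epsilon\langle\xi\rangle^{1/\sigma'}}$ with $\epsilon\le\epsilon_0$ and $\sigma'\ge\sigma$. Let $H_w$ be the space with norm $\|w(D)U\|_{L^2}$. The weight commutes with $\mathcal A_\Lambda$, and $\|w(D)\mathcal Bw(D)^{-1}\|_\psi$ is finite. We apply Proposition 3.2 to the conjugated operator, with the least $\kappa$ allowed by (3.5). This gives
$$\|\mathcal E_\Lambda(t,t')\|_{H_w\to H_w}\le C_w\exp\big(C_*\phi(\Lambda)^\sigma\big),\tag{3.6}$$
where $C_*$ is independent of $w$ and $\Lambda$.

Now choose two such weights with
$$\frac{w_1(\xi)}{w_2(\xi)}\ge C^{-1}\langle\xi\rangle^2\exp\big(2C_*\phi(2|\xi|)^\sigma\big).$$
In statement (1) we can take $w_1=\langle\xi\rangle^r$ and $w_2=\langle\xi\rangle^{r-\delta}$, with $\delta$ independent of $r$. In statement (2) we can take $w_1=e^{\epsilon\langle\xi\rangle^{1/\sigma'}}$ and $w_2=w_1^{1/2}$, because $\sigma/s<1/\sigma'$.

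Duhamel's formula gives
$$\mathcal E_{2\Lambda}(t,t')-\mathcal E_\Lambda(t,t')=\int_{t'}^t\mathcal E_{2\Lambda}(t,\tau)\,(\mathcal A_{2\Lambda}-\mathcal A_\Lambda)(\tau,D)\,\mathcal E_\Lambda(\tau,t')\,d\tau.$$
The middle symbol is $O(|\xi|)$ and vanishes for $|\xi|\le\Lambda$. By (3.6), this difference has norm $O(1/\Lambda)$ from $H_{w_1}$ to $H_{w_2}$. Hence $\mathcal E_{2^j}$ converges in this norm, uniformly in $t$ and $t'$. The limit provides a solution, together with its estimate in terms of the data.

Finally, a solution with zero data and $f=0$ satisfies
$$U(t)=\int_0^t\mathcal E_\Lambda(t,\tau)(\mathcal A-\mathcal A_\Lambda)(\tau,D)U(\tau)\,d\tau.$$
If $U$ is bounded in some $H_{w_1}$, the right-hand side is $O(1/\Lambda)$ in the corresponding $H_{w_2}$. Therefore $U=0$. ∎

## 4 Counterexamples

The construction is organized as follows.

- In Subsection 4.1 we study a single resonant oscillation, which we call a pulse.
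- In Subsection 4.2 we show that pulses with separated frequencies do not add up when there is no potential.
- In Subsections 4.3 and 4.4 we show that a potential makes them add up, and we prove Theorems 2.3 and 2.5.

We prescribe $c=e^{4Q}$ as a function of a new time $\tau$, and we recover the original time from $dt=c^{-1/2}d\tau$. Dots denote $\tau$-derivatives, and $q=\dot Q$. We set
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
If $v_{tt}+\xi^2cv=0$ with $\xi>0$, then $W=(c^{1/4}\xi v,\,c^{-1/4}v_t)$ solves
$$\dot W=(\xi J+qS)W.\tag{4.1}$$
For real $v$, the function $z=W_1+iW_2$ solves $\dot z=-i\xi z+q\bar z$.

The propagator $\Phi_\xi(\tau,\tau')$ of (4.1) has determinant one and satisfies $\log\|\Phi_\xi\|\le\int|q|$. Our speeds consist of consecutive pieces, with $c=1$ near the endpoints of each piece. Each piece is described in its own local time.

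### 4.1 Pulses

**Definition 4.1.** Let $\nu\ge\gamma\ge1$ and $h>0$ satisfy $\nu h\in2\pi\mathbb N$ and $g:=\gamma h\ge1$. Set $q_0(\tau)=2\gamma\cos(2\nu\tau)$. A *pulse* with frequency $\nu$, rate $\gamma$ and gain $g$ is a function $q\in C_c^\infty((0,h))$ such that
$$|q|\le2\gamma,\qquad\int_0^hq=0,\qquad\int_0^h|q-q_0|\le e^{-2g}(\gamma/\nu)^2.$$

Such functions exist, because $q_0$ has zero mean. During a pulse we have $|Q|\le2\gamma/\nu$. By Duhamel's formula, replacing $q$ by $q_0$ changes every propagator by at most $(\gamma/\nu)^2$.

**Lemma 4.2.** *If $\gamma/\nu$ is below an absolute constant, the following estimates hold for $0\le\tau'\le\tau\le h$, with absolute constants $C$.*

1. *For every $\xi\neq\nu$,*
$$\log\|\Phi_\xi(\tau,\tau')\|\le\frac{6\gamma\,(1+2\gamma(\tau-\tau'))}{\min\{|\xi-\nu|,\nu\}}.$$
2. *For $\xi\le\nu/2$,*
$$\log\|\Phi_\xi(\tau,\tau')\|\le C\frac\gamma\nu\Big(1+\frac{g\xi}\nu\Big).$$
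3. *At resonance, $\|\Phi_\nu(h,0)\|\ge e^{g/2}$.*
4. *Let $\Delta=\xi-\nu$ and $\varepsilon=h(|\Delta|+\gamma)^2/\nu$. If $\varepsilon\le1$, then*
$$\|\Phi_\xi(\tau,\tau')\|\le Ce^{\gamma(\tau-\tau')},\qquad\big\|\Phi_\xi(h,0)-e^{h(\Delta J+\gamma S)}\big\|\le C\varepsilon e^g.$$

*Proof.* We begin with an averaging estimate. Suppose that $\dot\zeta=b\bar\zeta+e$, and let $\tilde b$ be the primitive of $b$ that vanishes at $\tau'$. Assume that
$$|b|\le\beta_0,\qquad|\tilde b|\le\beta_1\le\tfrac12,\qquad|e|\le\beta_2|\zeta|.$$
Then $y=\zeta-\tilde b\bar\zeta$ satisfies $\dot y=-\tilde b\bar b\zeta+e-\tilde b\bar e$, and $|y|\ge(1-\beta_1)|\zeta|$. Hence
$$\log\frac{|\zeta(\tau)|}{|\zeta(\tau')|}\le2\beta_1+(2\beta_0\beta_1+3\beta_2)(\tau-\tau').\tag{4.2}$$

*Statement (1).* Take $\zeta=e^{i\xi\tau}z$, so that $b=qe^{2i\xi\tau}$ and $e=0$. Integrating $q_0e^{2i\xi\tau}$ explicitly, we can take $\beta_0=2\gamma$ and $\beta_1=3\gamma/\min\{|\xi-\nu|,\nu\}$. If $\beta_1\le1/2$, we apply (4.2). Otherwise the bound $2\gamma(\tau-\tau')$ is already enough.

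*Statement (2).* The function $\tilde z=\xi v+iv_t$ satisfies $|\tilde z|=e^{O(\gamma/\nu)}|z|$ and
$$\dot{\tilde z}=-i\xi\big(\cosh(2Q)\,\tilde z+\sinh(2Q)\,\bar{\tilde z}\big),\qquad Q=\frac\gamma\nu\sin(2\nu\tau)+O\Big(\frac{\gamma^2}{\nu^2}\Big).$$
We apply (4.2) to $\zeta=e^{i\xi\tau}\tilde z$, with $b=-2i\xi(\gamma/\nu)\sin(2\nu\tau)e^{2i\xi\tau}$. Since $\xi\le\nu/2$, we can take
$$\beta_0=2\xi\gamma/\nu,\qquad\beta_1=C\xi\gamma/\nu^2,\qquad\beta_2=C\xi\gamma^2/\nu^2,$$
and the conclusion follows.

*Statements (3) and (4).* We replace $q$ by $q_0$. The function $\zeta=e^{i\nu\tau}z$ coincides with $z$ at $\tau=0$ and $\tau=h$, and solves
$$\dot\zeta=-i\Delta\zeta+\gamma(1+e^{4i\nu\tau})\bar\zeta.$$
The coefficients have period $\ell=\pi/(2\nu)$, which divides $h$, and their mean is the matrix $\Delta J+\gamma S$. Thus the period map is
$$\mathcal M=e^{\ell(\Delta J+\gamma S)}+O\big(\ell^2(|\Delta|+\gamma)^2\big).$$
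Since $\|e^{\ell(\Delta J+\gamma S)}\|\le e^{\ell\gamma}$, we have $\|\mathcal M^j\|\le e^{j\ell\gamma+C\varepsilon}$ for $j\le h/\ell$. This bound and a telescoping sum prove (4).

If $\Delta=0$, then $\mathcal M=I+\ell\gamma(S+O(\ell\gamma))$. This matrix has an eigenvalue of modulus at least $e^{0.9\ell\gamma}$. Hence $\|\Phi_\nu(h,0)\|\ge e^{0.9g}-(\gamma/\nu)^2\ge e^{g/2}$. ∎

### 4.2 Trains of pulses

We arrange pulses in consecutive *blocks*, indexed by $k\ge k_0$. Block $k+1$ comes immediately before block $k$, and the blocks accumulate at time zero. After block $k_0$ we set $c=1$.

**Lemma 4.3.** *Let $\phi\ge1$ be concave and nondecreasing, and let $\lambda_k$ increase to $+\infty$. Suppose that block $k$ contains $M_k$ pulses to which Lemma 4.2 applies. Suppose that they have rate $\gamma_k$, gains at most $2g_k$, and frequencies in $[\lambda_k,2\lambda_k]$ at mutual distance at least $\eta_k$. Assume that $1/2\le c\le2$, that $q$ is integrable outside the pulses, and that*
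$$\gamma_k\log(eM_k)\le\eta_k,\qquad\sum_k\frac{M_k\eta_k}{\lambda_k}<+\infty,\qquad\sum_{i\le k}g_i\le C\phi(\lambda_k).$$
*Then a multiple of $\phi$ is a growth rate of $P$.*

*Proof.* Fix $\xi>0$. We add up the contributions of all pieces to $\log\|\Phi_\xi\|$. Those outside the pulses have a bounded sum.

Let $\lambda_k\le2\xi$, and order the pulses of block $k$ by increasing $|\xi-\nu|$. The first contributes at most $4g_k$. For the $j$-th one we have $\min\{|\xi-\nu|,\nu\}\ge(j-1)\eta_k/2$. By Lemma 4.2(1), the block contributes at most
$$4g_k+Cg_k\frac{\gamma_k}{\eta_k}\log(eM_k)\le Cg_k.$$
The sum over these blocks is at most $C\phi(2\xi)\le2C\phi(\xi)$.

Let $\lambda_k>2\xi$. By concavity, $g_k\xi/\lambda_k\le C\phi(\xi)$. By Lemma 4.2(2), the block contributes at most $CM_k\gamma_k\lambda_k^{-1}\phi(\xi)$, and these numbers have sum at most $C\phi(\xi)$.

This proves the estimate for $0<t'\le t$. It extends to $t'=0$ by continuity, and to $t<t'$ because the determinant is one. ∎

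During the pulses of block $k$ we have $|c-1|\le C\gamma_k/\lambda_k$ and $|c'|\le C\gamma_k$. Hence the $\alpha$-Hölder seminorm of $c$ there is at most
$$C\gamma_k\lambda_k^{\alpha-1}.\tag{4.3}$$

### 4.3 Non-analytic potentials

In this subsection we prove Theorem 2.3. Since $V$ is real and not analytic, there is a sequence of integers $\eta\to+\infty$ along which
$$\log|\hat V(\eta)|=o(\eta).\tag{4.4}$$

*Choice of the basis*

Let $A=-\partial_x^2+V$ and $\Omega=\max\{|D|,1\}$, and let $e_n$ be the normalized exponentials. By the min-max principle, the eigenvalues of $A$ differ by at most $\|V\|_\infty$ from $0,1,1,4,4,\dots$.

Let $H_n$ be the span of the two eigenfunctions corresponding to $n^2$. We have $\|(A-n^2)e_{\pm n}\|\le\|V\|_\infty$, and all the other eigenvalues are at distance at least $2n-1-\|V\|_\infty$ from $n^2$. Therefore $e_{\pm n}$ are at distance $O(1/n)$ from $H_n$. Projecting and orthonormalizing, we obtain a unitary operator $\mathcal U$ such that
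$$\|\mathcal Ue_n-e_n\|\le C/\langle n\rangle,\qquad\mathcal U^*A\,\mathcal U=\Omega^2+R.$$
Here $R$ is bounded and leaves each space $\operatorname{span}\{e_n,e_{-n}\}$ invariant.

Powers of $A+C$ define the usual Sobolev norms. Hence $\mathcal U$, $\mathcal U^*$ and $\tilde V:=\mathcal U^*V\mathcal U$ are bounded in every $H^r$.

Equation (2.1) reads $u_{tt}+cAu=(c-1)Vu$. Thus the vector $W=(c^{1/4}\Omega\,\mathcal U^*u,\ c^{-1/4}\mathcal U^*u_t)$ solves
$$\dot W=\big(\Omega J+qS-R\Omega^{-1}N\big)W+(1-c^{-1})\tilde V\Omega^{-1}NW.\tag{4.5}$$

*Definition of a block*

Fix an integer $M\ge1$ and a number $h>0$. For large $\eta$ in the sequence (4.4), set
$$\lambda=\Big\lceil\exp\frac{h\eta}{1000M}\Big\rceil,\qquad\gamma=\frac{8\log\lambda}h\le\frac{\eta}{100M},\qquad\nu_j=\lambda+j\eta\quad(0\le j\le M).$$
We write $\tilde O(Y)$ for a quantity of norm at most $\lambda^{o(1)}Y$ as $\eta\to+\infty$, with $M,h,V$ fixed. In particular, $\eta$, $\gamma$ and $1/|\hat V(\eta)|$ are all $\tilde O(1)$.

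Let $\Pi_j$ be the projection onto the frequencies $n$ with $\big||n|-\nu_j\big|\le\eta/3$. These windows are disjoint and contain $O(\eta)$ frequencies. Since $\tilde V$ is bounded in $L^2$ and in $H^1$, we have
$$\|\tilde V\Omega^{-1}\Pi_j\|+\|\Pi_j\tilde V\Omega^{-1}\|+\|R\Omega^{-1}\Pi_j\|\le\frac C\lambda,\qquad\Pi_j(\tilde V-V)\Pi_{j-1}=\tilde O(\lambda^{-1}).\tag{4.6}$$

Fix $\chi\in C_c^\infty((0,1))$ with integral one. The block consists of $M$ steps, and step $j$ consists of two pieces.

- First comes a *bump*, of length $\ell_j=\lambda^{-1/10}+O(1/\lambda)$ with $\nu_j\ell_j\in\pi/2+2\pi\mathbb Z$. During the bump, $1-c^{-1}=\lambda^{-1/10}\chi(\tau/\ell_j)$. In particular $|q|\le C$.
- Then comes a pulse with frequency $\nu_j$, rate $\gamma$ and length $h+O(1/\lambda)$.

Let $\mathcal S_j$ and $\mathcal T_j$ be the propagators of (4.5) across the bump and across the pulse. The propagator across the block is $\mathcal T=\mathcal T_M\mathcal S_M\cdots\mathcal T_1\mathcal S_1$.

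**Proposition 4.4.** *If $\eta$ is large enough, then $\|\Pi_M\mathcal T\Pi_0\|_{L^2\to L^2}\ge\lambda^{6M}$.*

*Proof.* We set
$$\mathcal D_j=\Pi_j+\lambda^{-3/2}(I-\Pi_j),\qquad F(\Delta)=\lambda^{-8}e^{h(\Delta J+\gamma S)},$$
so that $\|F(\Delta)\|\le1$. Let $F_j$ be the Fourier multiplier equal to $F(|n|-\nu_j)$ in the $j$-th window and to zero elsewhere.

*The pulse.* We split the generator of (4.5) into its diagonal and off-diagonal parts with respect to $\Pi_j$ and $I-\Pi_j$. Since $1-c^{-1}=\tilde O(\lambda^{-1})$, by (4.6) the off-diagonal part is $\tilde O(\lambda^{-2})$.

Inside the window, the diagonal part is $\Omega J+qS+O(\lambda^{-1})$. By Lemma 4.2(4), its propagator is bounded by $Ce^{\gamma(\tau-\tau')}$, and across the whole pulse it equals $\lambda^8(F_j+\tilde O(\lambda^{-1}))$.

Outside the window, the diagonal part is $\Omega J+qS+O(1)$. Since $\eta/3\ge33\gamma$, Lemma 4.2(1) bounds its propagator by $Ce^{\gamma(\tau-\tau')/2}$. Across the whole pulse this is $O(\lambda^4)$.

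We now expand $\mathcal T_j$ in the Duhamel series with respect to the off-diagonal part. The first order term is off-diagonal and is $\tilde O(\lambda^6)$. The sum of the higher order terms is $\tilde O(\lambda^4)$. Therefore
$$\mathcal D_j^{-1}\mathcal T_j\mathcal D_j^{-1}=\lambda^8\big(F_j+\tilde O(\lambda^{-1/2})\big).\tag{4.7}$$

*The bump.* We regard the last term of (4.5) as a perturbation. The unperturbed propagator is bounded and preserves the windows. In the windows $j-1$ and $j$ it equals $e^{\nu_j(\tau-\tau')J}+\tilde O(\lambda^{-1/10})$.

The time integral of the norm of the perturbation is $O(\lambda^{-1/5})$, and it is $O(\lambda^{-6/5})$ on the window $j-1$. So in the Duhamel series for $\Pi_j\mathcal S_j\Pi_{j-1}$ the term of order zero vanishes, and the terms of order at least two add up to $O(\lambda^{-7/5})$. By (4.6), the first order term is
$$\lambda^{-11/10}\,\Pi_jV\Pi_{j-1}\int_0^{\ell_j}\chi(\tau/\ell_j)\,e^{\nu_j(\ell_j-\tau)J}Ne^{\nu_j\tau J}\,d\tau+\tilde O(\lambda^{-13/10}).$$
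Now $N=-J/2+N'$, where $N'$ anticommutes with $J$. The contribution of $N'$ to the integral is oscillatory, hence $O(1/\lambda)$. Since $e^{\nu_j\ell_jJ}=J$, the integral equals $\frac12\ell_jI+O(1/\lambda)$. As $\mathcal S_j$ is bounded, we conclude that
$$\mathcal D_j\mathcal S_j\mathcal D_{j-1}=\tfrac12\lambda^{-6/5}\big(\Pi_jV\Pi_{j-1}+\tilde O(\lambda^{-1/10})\big).\tag{4.8}$$

*The product.* When we multiply (4.7) and (4.8) for $j=1,\dots,M$, the interior factors $\mathcal D_j$ cancel. We obtain
$$\Pi_M\mathcal T\Pi_0=\big(\tfrac12\lambda^{34/5}\big)^M\Big(F_MVF_{M-1}V\cdots F_1V\Pi_0+\tilde O(\lambda^{-1/10})\Big).\tag{4.9}$$

Since $V$ is smooth, the entries of $V$ that connect the positive and negative parts of the windows are $O(1/\lambda)$. We identify the positive part of each window with $\{\Delta\in\mathbb Z:|\Delta|\le\eta/3\}$. Up to an error $\tilde O(\lambda^{-1})$, the product in (4.9) then acts on positive frequencies as $\mathsf K^M$, where $\mathsf K$ is the matrix with $2\times2$ blocks
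$$\mathsf K_{\Delta,\Delta'}=F(\Delta)\,\hat V(\eta+\Delta-\Delta').$$
This matrix has size at most $2\eta$, and
$$\operatorname{tr}\mathsf K=\hat V(\eta)\sum_{|\Delta|\le\eta/3}2\lambda^{-8}\cosh\Big(h\sqrt{\gamma^2-\Delta^2}\Big).$$
Every term of the sum is real and at least $-2\lambda^{-8}$, and the term with $\Delta=0$ is at least $1$. Hence $|\operatorname{tr}\mathsf K|\ge|\hat V(\eta)|/2$.

It follows that the spectral radius of $\mathsf K$ is at least $|\hat V(\eta)|/(4\eta)$, so $\|\mathsf K^M\|\ge\lambda^{-o(1)}$. This dominates the errors in (4.9). Since $34/5>6$, the proposition follows. ∎

*Definition of the speed*

For $k\ge1$, block $k$ is the block above with $M=k$, $h=2^{-k}T_0/(10k)$ and a large value $\eta=\eta_k$. Let $\lambda_k$ and $\gamma_k$ be its parameters, and let $\mathcal G_k$ be the corresponding operator $\Pi_M\mathcal T$. The norm $C_k$ of $\mathcal G_k$ from $H^{-k}$ to $L^2$ is finite and depends only on this block.

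We choose the numbers $\eta_k$ inductively, so large that Proposition 4.4 holds, the block has length at most $2Mh$, and
$$\lambda_k\ge\lambda_{k-1}^2,\qquad\frac{k\eta_k}{\lambda_k}\le2^{-k},\qquad\gamma_k\le\log^2\lambda_k.$$
We also require that, in block $k$,
$$|c-1|\le\min\Big\{2^{-k},\ \min_{i<k}\frac1{C_i}\Big\}.$$
The resulting speed is admissible. By (4.3), and because $q$ is bounded during the bumps, it is Hölder continuous of every order less than one. Lemma 4.3 applies with $g_k=8\log\lambda_k$ and $\phi(\lambda)=\log(e+\lambda)$. Hence $P$ has a finite derivative loss.

*Non-existence of solutions*

Let $t_k$ be the time at which block $k$ begins. Given smooth data, let $u^0$ solve $u^0_{tt}+Au^0=0$ with these data, and set $W^0=(\Omega\,\mathcal U^*u^0,\mathcal U^*u^0_t)$. We consider the continuous linear maps
$$\mathcal L_k(u_0,u_1)=\lambda_k^{-k}\,\mathcal G_kW^0(t_k)$$
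from $C^\infty(\mathbb T)^2$ to $L^2$.

Suppose that the data admit a solution $u\in C^1([0,t_1],\mathcal D')$ of (2.1). By the uniform boundedness principle, the associated vector $W$ is bounded in some $H^{-r}$ with $r\ge0$. Since $(\partial_t^2+A)(u-u^0)=(c-1)u_{xx}$, we have
$$\|W(t_k)-W^0(t_k)\|_{H^{-r-1}}\le C\sup_{[0,t_k]}|c-1|\le C/C_k.$$
For large $k$, the vector $\mathcal G_kW(t_k)$ is the projection of $W$ onto the last window, at the end of block $k$. Its norm is therefore at most $C\lambda_k^r$. Hence $\|\mathcal G_kW^0(t_k)\|\le C\lambda_k^r+C$, and the sequence $\mathcal L_k(u_0,u_1)$ is bounded.

On the other hand, the flow of (4.5) with $c=1$ preserves the windows and is bounded in both time directions. By Proposition 4.4, there are data with norm at most $C_r\lambda_k^{r}$ in $H^r\times H^r$, for every $r\ge0$, such that $\|\mathcal L_k(u_0,u_1)\|\ge\lambda_k^{5k}$. Thus the maps $\mathcal L_k$ are not equicontinuous.

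By the Banach–Steinhaus theorem, $\mathcal L_k(u_0,u_1)$ is unbounded for a residual set of data, and these data admit no solution. This proves Theorem 2.3. ∎

### 4.4 Non-uniqueness

In this subsection we prove Theorem 2.5. We build a solution that comes from infinite frequency and passes through all the pulses.

*Choice of the parameters*

Let $\eta_k=2^k$. For statement (1) we set
$$\lambda_k=2^{\lceil2^{k/4}\rceil},\qquad g_k=2000\log\lambda_k,\qquad\psi(y)=\log^2y.$$
For statement (2) we set
$$\lambda_k=\eta_k\big\lceil\eta_k^{\sqrt s-1}\big\rceil,\qquad g_k=\lambda_k^{1/s},\qquad\psi(y)=y^{1/\sqrt s}(\log y)^{-5}.$$
The formulas for $\psi$ are used for large $y$. We extend $\psi$ linearly down to $\psi(0)=0$, so that it is concave, increasing and subadditive. In both cases we define
$$\gamma_k=\frac{\eta_k}{k^2},\qquad\Gamma_k=\frac{\eta_k}{k^4},\qquad M_k=\Big\lceil\frac{\Gamma_k}{g_k}\Big\rceil,\qquad L_k=2\lambda_{k+1}.$$

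Below, $o(\cdot)$ refers to $k\to+\infty$, and $k\ge k_0$ with $k_0$ large. From the definitions we obtain
$$\lambda_k\in\eta_k\mathbb N,\qquad\log L_k\le\frac{g_k}{1000},\qquad\psi(\eta_k)=o(g_k),\qquad g_k+\psi(L_k)=o(\Gamma_k).\tag{4.10}$$
Moreover $\sum_{i\le k}g_i\le Cg_k$ and $\sum M_k\eta_k/\lambda_k<+\infty$. For statement (2), the last fact follows from $\sqrt s+1/\sqrt s>2$.

Block $k$ has $M_k$ steps, with frequencies
$$\nu_{k,j}=\lambda_k+(j-\tfrac12)\eta_k\qquad(1\le j\le M_k).$$
These are odd multiples of $\eta_k/2$. We also set $\nu_{k,0}=\nu_{k+1,M_{k+1}}$, which is a multiple of $\eta_k$.

*Definition of a step*

We omit the index $k$, and write $\nu=\nu_j$, $\nu^-=\nu_{j-1}$ and $m=|\nu-\nu^-|$. Thus $m=\eta$ for $j\ge2$, and in all cases $m\ge\eta/2$ and $m,\nu,\nu^-\le L$.

Fix an even nonnegative $\chi\in C_c^\infty((-1,1))$ with integral one and nonnegative Fourier transform. Note that $\hat\chi(1)\ge\cos1>1/2$.

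The step begins with a *kick*. This is an interval $|\tau|\le1/m$ in which $c=1$ and
$$V=\varepsilon m\,\chi(m\tau)\cos(mx),\qquad\varepsilon=\frac{e^{-2\psi(m)}}{100L}.$$
The kick is followed by a pause, a pulse, and a second pause. The pulse has frequency $\nu$, rate $\gamma$ and gain in $[g,2g]$. The pauses have $c=1$ and length at most $2\pi/\nu$, and their lengths are chosen below. Outside the kicks we set $V=0$.

Block $k$ has length $O(k^{-2})$, so all the blocks fit in $[0,T_0]$. The speed is admissible, and by Lemma 4.3 it has the required growth rate.

In a kick, the derivatives of $V$ of order $i$ are bounded by $C_im^ie^{-2\psi(m)}$, and $|\partial_x^iV|\le Cm^ie^{-2\psi(m)}$. Since $m\to+\infty$ as $t\to0$, the potential is smooth and flat at $t=0$. For statement (2) it is also of class $G^\sigma$ for every $\sigma>\sqrt s$.

*The propagator of a step*

We work with real odd functions of $x$. The vector $W=(c^{1/4}|D|u,\,c^{-1/4}u_t)$ solves
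$$\dot W=(|D|J+qS)W-V|D|^{-1}NW.$$
Let $f_n$ and $f_n^*$ be the vectors $(\sin nx,0)$ and $(0,\sin nx)$, normalized in $L^2$.

We write the propagator across the kick as $e^{|D|J/m}\,\mathcal K_j\,e^{|D|J/m}$. Then $\|\mathcal K_j-I\|\le2\varepsilon$. Up to an error of norm at most $\varepsilon^2$,
$$\mathcal K_j=I-\int e^{-\tau|D|J}\,V(\tau)|D|^{-1}N\,e^{\tau|D|J}\,d\tau.$$
The entry of this integral from $f_{\nu^-}$ to $f_\nu^*$ is
$$\frac{\varepsilon}{2\nu^-}\int m\chi(m\tau)\cos(\nu\tau)\cos(\nu^-\tau)\,d\tau=\frac{\varepsilon}{4\nu^-}\Big(\hat\chi(1)+\hat\chi\Big(\frac{\nu+\nu^-}m\Big)\Big)\ge\frac\varepsilon{8L}.$$
Therefore
$$|\langle\mathcal K_jf_{\nu^-},f_\nu^*\rangle|\ge\frac{\varepsilon}{9L}.\tag{4.11}$$

Let $\mathcal F_j$ be the propagator *without potential* from the center of this kick to the center of the next one. For the very last step, it goes to the end of block $k_0$. It is diagonal in frequency.

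At frequency $\nu$, the pauses produce arbitrary rotations before and after the pulse. By the singular value decomposition and Lemma 4.2(3), we can choose them so that
$$\mathcal F_jf_\nu^*=Gf_\nu,\qquad\mathcal F_jf_\nu=-G^{-1}f_\nu^*,\qquad G\ge e^{g/2}.$$
At all the other frequencies in $\frac12\eta\mathbb N$, Lemma 4.2(1) bounds $\mathcal F_j$ by $\exp(Cg/k^2)$. Hence, for every $Y$ with frequencies in $\frac12\eta\mathbb N$,
$$\big\|\mathcal F_jY-G\langle Y,f_\nu^*\rangle f_\nu\big\|\le e^{o(g)}\|Y\|.\tag{4.12}$$

Let $Z_{j-1}$ be the value of $W$ at the beginning of the $j$-th kick, multiplied by $e^{|D|J/m}$. The evolution is then given by $Z_j=\mathcal F_j\mathcal K_jZ_{j-1}$, and $Z_{M_k}$ is the vector $Z_0$ of the next block.

*Growth across a block*

Assume that $Z_0$ has frequencies in $\eta_k\mathbb N$ and that, for some $\alpha_0\neq0$,
$$\|Z_0-\alpha_0f_{\nu_{k,0}}\|\le e^{-g_k/5}|\alpha_0|.\tag{4.13}$$
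We claim that $Z_M$ satisfies the same assumptions for block $k-1$, with an amplitude $\alpha_M$ such that
$$|\alpha_M|\ge e^{\Gamma_k/5}|\alpha_0|,\qquad\|Z_j\|\le2|\alpha_M|\quad(0\le j\le M).\tag{4.14}$$

All the $Z_j$ have frequencies in $\frac12\eta_k\mathbb N=\eta_{k-1}\mathbb N$. Let $\Pi$ be the projection onto the odd multiples of $\eta_k/2$. It commutes with every $\mathcal F_j$, and with $\mathcal K_j$ for $j\ge2$. We show by induction that, for $j\ge1$ and suitable $\alpha_j$,
$$\|\Pi Z_j-\alpha_jf_{\nu_j}\|\le e^{-g/4}|\alpha_j|.\tag{4.15}$$
To this end, set $Y=\Pi\mathcal K_jZ_{j-1}$ and $\beta=\langle Y,f_\nu^*\rangle$.

- If $j=1$, then $\Pi Z_0=0$, so $Y=\Pi(\mathcal K_1-I)Z_0$ and $\|Y\|\le4\varepsilon|\alpha_0|$. By (4.10), (4.11) and (4.13),
$$|\beta|\ge\Big(\frac\varepsilon{9L}-2\varepsilon e^{-g/5}\Big)|\alpha_0|\ge\frac{\varepsilon}{10L}|\alpha_0|.$$

- If $j\ge2$, then $Y=\mathcal K_j\Pi Z_{j-1}$ and $\|Y\|\le2|\alpha_{j-1}|$. Since $m=\eta$, (4.10) gives $\varepsilon/L\ge e^{-g/20}$. By (4.11) and the inductive hypothesis,
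$$|\beta|\ge\Big(\frac\varepsilon{9L}-2e^{-g/4}\Big)|\alpha_{j-1}|\ge2e^{-g/10}|\alpha_{j-1}|.$$

In both cases $\|Y\|\le e^{g/10}|\beta|$. So (4.12) gives (4.15) with $\alpha_j=G\beta$. We also obtain
$$|\alpha_1|\ge e^{-o(\Gamma_k)}|\alpha_0|,\qquad|\alpha_j|\ge e^{g/4}|\alpha_{j-1}|\quad(j\ge2).$$
Since $M_kg_k\sim\Gamma_k$, the first inequality in (4.14) follows.

The remaining part $(I-\Pi)Z_j$ is never resonant. Each step multiplies its norm by at most $e^{o(g)}$, so this norm stays below $e^{o(\Gamma_k)}|\alpha_0|$. This gives the second inequality in (4.14), together with
$$\|Z_M-\alpha_Mf_{\nu_M}\|\le2e^{-g_k/4}|\alpha_M|\le e^{-g_{k-1}/5}|\alpha_M|.$$
The claim is proved.

*Passage to the limit*

For $k_1>k_0$, consider the solution that starts in block $k_1$ with $Z_0$ equal to a multiple of $f_{\nu_{k_1,0}}$. We normalize it so that its amplitude at the end of block $k_0$ is $1$. Since $\Gamma_{k-1}\ge\Gamma_k/2$, (4.14) gives
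$$\|Z_j\|\le2e^{-\Gamma_k/10}\qquad\text{in block }k,\text{ for }k_0<k\le k_1.\tag{4.16}$$

We now estimate the stronger norm $\|Z\|_*=\|e^{\psi(|D|)}Z\|$. Multiplication by $\cos(mx)$ has norm at most $e^{\psi(m)}$ with respect to it, and hence $\mathcal K_j$ has norm at most $2$. Separating the resonant frequency from the others, we find
$$\|Z_j\|_*\le e^{\psi(\nu_j)}\|Z_j\|+e^{o(g_k)}\|Z_{j-1}\|_*.$$

We iterate this inequality back to the initial vector. A term originating in block $k'$ is at most $e^{-\Gamma_{k'}/10+o(\Gamma_{k'})}$, by (4.10) and (4.16). The same is true for the initial vector, with $k'=k_1$. Such a term is then multiplied by at most $\exp\big(\sum_{k_0\le i\le k'}o(\Gamma_i)\big)$. Since the $\Gamma_i$ grow geometrically, this factor is at most $e^{\Gamma_{k'}/100}$ when $k_0$ is large.

Block $k'$ contains at most $\Gamma_{k'}$ steps. Summing over $k'\ge k$, we obtain $\|Z_j\|_*\le e^{-\Gamma_k/20}$ in block $k$. Inside a step the norm grows by a factor at most $2e^{4g_k}=e^{o(\Gamma_k)}$. Therefore
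$$\|W\|_*\le e^{-\Gamma_k/30}\qquad\text{throughout block }k,\text{ for }k_0<k\le k_1.\tag{4.17}$$

At the end of block $k_0$ these solutions are bounded in the norm $\|\cdot\|_*$, uniformly in $k_1$, and their $L^2$ norm is at least $1/2$. By compactness, along a sequence $k_1\to+\infty$ their values at that time converge in $L^2$ to a nonzero limit.

The coefficients are smooth for $t>0$, so the solutions converge at every positive time to a nonzero real solution $u$ of $Pu+Vu=0$. By lower semicontinuity, $u$ satisfies (4.17) for every $k>k_0$.

Thus $u$ and $u_t$ tend to zero as $t\to0^+$ in every Sobolev space. For statement (2) they also tend to zero in $G_1^\sigma$ for every $\sigma>\sqrt s$. By the equation, the same holds for $u_{tt}$. This proves Theorem 2.5. ∎

## References

[1] R. Bessonov, S. Denisov, *A spectral Szegő theorem on the real line*, arXiv:1711.05671.

[2] W. Chen, M. Reissig, *Loss of derivatives for hyperbolic operators with coefficients oscillating in time*, arXiv:2610.13343.

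[3] M. Cicognani, *The Cauchy problem for strictly hyperbolic operators with non-absolutely continuous coefficients*, Tsukuba J. Math. 27 (2003).

[4] M. Cicognani, D. Lorenz, *Strictly hyperbolic equations with coefficients low-regular in time and smooth in space*, arXiv:1611.09548.

[5] F. Colombini, E. De Giorgi, S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511–559.

[6] F. Colombini, D. Del Santo, T. Kinoshita, *Well-posedness of the Cauchy problem for a hyperbolic equation with non-Lipschitz coefficients*, Ann. Sc. Norm. Super. Pisa (5) 1 (2002), 327–358.

[7] F. Colombini, D. Del Santo, M. Reissig, *On the optimal regularity of coefficients in hyperbolic Cauchy problems*, Bull. Sci. Math. 127 (2003), 328–347.

[8] F. Colombini, E. Jannelli, S. Spagnolo, *Nonuniqueness in hyperbolic Cauchy problems*, Ann. of Math. 126 (1987), 495–524.

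[9] F. Colombini, N. Lerner, *Hyperbolic operators with non-Lipschitz coefficients*, Duke Math. J. 77 (1995), 657–698.

[10] M. Ghisi, M. Gobbino, *Finite vs infinite derivative loss for abstract wave equations with singular time-dependent propagation speed*, Bull. Sci. Math. 166 (2021).

[11] M. Ghisi, M. Gobbino, *Optimal derivative loss for abstract wave equations*, Math. Ann. 386 (2023).

[12] M. Ghisi, M. Gobbino, *Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers*, arXiv:2608.24286.

[13] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[14] S. Kotani, *Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators*, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.

[15] A. Kubo, M. Reissig, *Construction of parametrix to strictly hyperbolic Cauchy problems with fast oscillations in non-Lipschitz coefficients*, Comm. Partial Differential Equations 28 (2003).

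[16] T. Nishitani, *Sur les équations hyperboliques à coefficients höldériens en $t$ et de classe de Gevrey en $x$*, Bull. Sci. Math. 107 (1983).

[17] T. Nishitani, *On the Gevrey strong hyperbolicity*, arXiv:1511.08537.

[18] S. Tarama, *Energy estimate for wave equations with coefficients in some Besov type class*, Electron. J. Differential Equations (2007), No. 85.
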